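\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{elmod}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{A Direct Uniformization of Schreieder's Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flapan proved that Schreieder's surfaces, which resolve a cyclic quotient of
the square of the curve $y^2=x^{3^c}+1$, are elliptic modular surfaces. We give
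a short proof by writing down the isomorphism in terms of a single elliptic
function. The associated non-congruence group appears as the kernel of an
explicit character of $\Gamma_1(4)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $c\ge1$ and write $n=3^c=2g+1$. The hyperelliptic curve $C_g$ with equation
$y^2=x^n+1$ carries an action of the $n$-th roots of unity. Letting them act in
opposite directions on the two factors of $C_g\times C_g$ and taking the minimal
resolution of the quotient produces a surface $X_c$. Schreieder
\cite{schreieder} used smooth models of these quotients, and of their
higher-dimensional analogues, to construct varieties with prescribed Hodge
numbers.

For a finite index subgroup $\Gamma\subset SL(2,\ZZ)$ with $-\Id\notin\Gamma$,
Shioda \cite{shioda} defined the \emph{elliptic modular surface} $S_\Gamma$,
which compactifies the universal elliptic curve over the modular curve of
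$\Gamma$. Flapan \cite[Theorem 8.2]{flapan}, \cite[Theorem 5.7]{flapan2}
discovered that for $c\ge2$ one has $X_c\cong S_{\Gamma_c}$, with $\Gamma_c$ a
non-congruence subgroup. She follows pluricanonical forms through a tower of
blow-ups and quotients to obtain an elliptic fibration, finds its singular
fibers, shows that it is extremal, and applies a modularity criterion of Nori
\cite{nori}. The group is then recovered from the ramification of the
$j$-invariant.

The closest work to ours is that of Garbagnati \cite[Theorem 3.1]{garbagnati},
who gave a simpler argument valid for all $n\ge3$. She observed that the
quotient is birational to the surface
\begin{equation}\label{maineq}
(y_1^2-1)(y_2^2-1)=t^n,
\end{equation}
a base change of a rational elliptic surface. She determines the singular fibers
by blowing up a pencil, computes the Hodge and Picard numbers, and constructs the
minimal resolution explicitly. Modularity again enters through extremality and
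Nori's criterion.

Here we start from Garbagnati's equation \eqref{maineq} and parametrize it. The
group $\Gamma_1(4)$ is free on
\[
T=\begin{pmatrix}1&1\\0&1\end{pmatrix}
\quad\text{and}\quad
U=\begin{pmatrix}1&0\\-4&1\end{pmatrix}.
\]
Let $\Gamma_c$ consist of the words in which the exponents of $U$ add up to a
multiple of $n$. We check in Lemma \ref{group} that this group is non-congruence
and has the presentation given in \cite{flapan}, and we prove:

\begin{mainthm}
Let $c\ge1$. The function $x_1x_2$ defines an elliptic fibration
$X_c\to\PP^1$, and this fibration is isomorphic to the elliptic modular surface
$S_{\Gamma_c}$.
\end{mainthm}

The idea is that an elliptic curve with a point $P$ of order $4$ carries a
function $\phi$ for which translation by $P$ negates the divisor of $\phi^2-1$.
The product $(\phi(z)^2-1)(\phi(z+P)^2-1)$ is therefore constant, and choosing
an $n$-th root of the constant gives \eqref{maineq}. The proof needs no explicit
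resolution, no classification of singular fibers, no Hodge or Picard numbers,
and no modularity criterion. It applies unchanged to every odd $n\ge3$.

Several ingredients are borrowed. The model \eqref{maineq} is also an instance
of a construction of Berger \cite{berger}. After inverting $y_1$ and $y_2$, its
fibers are Edwards curves in the normalization of Bernstein--Lange \cite{BL}.
Their parametrization by one elliptic function is classical (see Edwards
\cite{edwards}; our $\phi$ is a rescaled reciprocal of Jacobi's $\mathrm{sn}$),
and their relation with $\Gamma_1(4)$ is known (see for instance Kohel
\cite{kohel}). We prove what we need about them. Cyclic covers branched at two
cusps were used to produce elliptic modular surfaces by Top--Yui \cite{TY} and,
for non-congruence groups, by Li--Long--Yang \cite{LLY}.

Section \ref{construction} recalls the construction of $X_c$ and derives
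\eqref{maineq}. In Section \ref{canonical} two holomorphic forms show that $X_c$
is minimal, which reduces the theorem to a birational statement. Section
\ref{fibers} parametrizes the fibers of \eqref{maineq}, and Section
\ref{modular} describes $\Gamma_c$ and proves the theorem.

\section{Construction of $X_c$}\label{construction}

Let $C_g$ be the smooth projective complex curve with affine equation
$y^2=x^n+1$. Denote by $P_1,P_2$ its two points with $x=0$ and by $Q$ its point
at infinity. The group $G$ of $n$-th roots of unity acts on $C_g\times C_g$ by
\[
\zeta\cdot(x_1,y_1,x_2,y_2)=(\zeta^{-1}x_1,y_1,\zeta x_2,y_2),
\]
and the action is free outside the finite set $\{P_1,P_2,Q\}^2$. Let
\[
\pi\colon X_c\longrightarrow (C_g\times C_g)/G
\]
be the minimal resolution. We use only that $\pi$ is an isomorphism over the
smooth locus and contracts no $(-1)$-curve.

For $s\in\CC\setminus\{0,1\}$, let $E_s\subset\PP^1\times\PP^1$ be the curve of
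bidegree $(2,2)$ with affine equation
\[
(y_1^2-1)(y_2^2-1)=s.
\]
An affine singular point would satisfy $y_1(y_2^2-1)=y_2(y_1^2-1)=0$, forcing
$s\in\{0,1\}$. The curve meets the two lines at infinity transversally, in
$(\infty,\pm1)$ and $(\pm1,\infty)$. Thus $E_s$ is smooth of genus $1$, and we
take $(\infty,1)$ as its origin. Let
\[
W\longrightarrow B\coloneqq\{t\in\CC\mid t^n\ne0,1\}
\]
be the family of elliptic curves in $B\times\PP^1\times\PP^1$ whose fiber over
$t$ is $E_{t^n}$.

\begin{lem}[{cf.\ \cite[Proposition 3.4]{garbagnati}}]\label{birational}
The functions $t=x_1x_2$, $y_1$, $y_2$ define a birational map
$X_c\dashrightarrow W$.
\end{lem}

\begin{proof}
These functions are $G$-invariant and satisfy \eqref{maineq}, and $y_1,y_2$ are
algebraically independent. Hence they embed $\CC(W)$ in
$\CC(C_g\times C_g)^G=\CC(X_c)$. The field $\CC(C_g\times C_g)$ is generated
over $\CC(W)$ by $x_1$, and $x_1^n=y_1^2-1$. Its degree over $\CC(W)$ is
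therefore at most $n=|G|$, so $\CC(W)$ is the whole invariant field.
\end{proof}

\section{The Surface $X_c$ is Minimal}\label{canonical}

A $(-1)$-curve on a smooth projective surface has negative intersection with the
canonical class, so every holomorphic $2$-form vanishes along it. We apply this
observation twice.

\begin{prop}\label{minimal}
The surface $X_c$ has a nonzero holomorphic $2$-form and contains no
$(-1)$-curve.
\end{prop}

\begin{proof}
On $C_g$ the forms $dx/y$ and $x^{g-1}dx/y$ have divisors $(2g-2)Q$ and
$(g-1)(P_1+P_2)$. Hence the $G$-invariant forms
\[
\frac{dx_1\wedge dx_2}{y_1y_2}
\quad\text{and}\quad
(x_1x_2)^{g-1}\,\frac{dx_1\wedge dx_2}{y_1y_2}
\]
are holomorphic on $C_g\times C_g$ and have no common zero outside the four
points $(Q,P_i)$, $(P_i,Q)$. They descend to rational $2$-forms on $X_c$. These
are square-integrable because their pullbacks are, so they have no poles (a
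standard fact; compare \cite[Satz 1]{freitag}).

Since the quotient map is \'etale outside a finite set, a curve on $X_c$ along
which both forms vanish must be contracted by $\pi$. A $(-1)$-curve would be
such a curve, but $\pi$ contracts no $(-1)$-curve.
\end{proof}

A smooth projective elliptic surface is \emph{relatively minimal} if none of its
fibers contains a $(-1)$-curve.

\begin{cor}\label{iso}
If $S$ is a relatively minimal elliptic surface, then every birational map
$X_c\dashrightarrow S$ is an isomorphism.
\end{cor}

\begin{proof}
If such a map exists, then $S$ also has a nonzero holomorphic $2$-form. Let $K$
be its divisor. Adjunction gives $K\cdot F=0$ for a smooth fiber $F$, so every
component of $K$ lies in a fiber. A $(-1)$-curve on $S$ would be a component of
$K$, so there is none. Thus $X_c$ and $S$ are both minimal and non-ruled, and a
birational map between minimal non-ruled surfaces is an isomorphism
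\cite[Theorem V.19]{beauville}.
\end{proof}

\section{The Elliptic Curves $E_s$}\label{fibers}

\subsection{Preliminaries on $\Gamma_1(4)$}

Let $\HH$ be the upper half-plane, and put $\Lambda_\tau=\ZZ\tau+\ZZ$ for
$\tau\in\HH$. A matrix $\gamma\in SL(2,\ZZ)$ with bottom row $(p,q)$ induces an
isomorphism
\[
\iota_\gamma\colon\CC/\Lambda_\tau\longrightarrow\CC/\Lambda_{\gamma\tau},
\qquad z\longmapsto z/(p\tau+q).
\]
We use two textbook facts about the group $\Gamma_1(4)$ of matrices congruent to
$\sm{1}{*}{0}{1}$ modulo $4$.
\begin{enumerate}
\item[(A)] The group $\Gamma_1(4)$ acts freely on $\HH$, and its image in
$PSL(2,\ZZ)$ has index $6$. It is free on $T$ and $U$. It has three cusps,
represented by $i\infty$, $0$, $\frac12$, and the stabilizers of the first two
are generated by $T$ and $U$ respectively. (A fundamental domain is the ideal
quadrilateral with vertices $i\infty,-\frac12,0,\frac12$, whose sides are paired
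by $T$ and $U$.)
\item[(B)] If $\gamma\in\Gamma_1(4)$, then $\iota_\gamma(\frac14)=\frac14$.
Conversely, if some isomorphism $\CC/\Lambda_\tau\to\CC/\Lambda_{\tau'}$
preserves $0$ and $\frac14$, then $\tau'\in\Gamma_1(4)\tau$
\cite[Theorem 1.5.1]{DS}.
\end{enumerate}

\subsection{Parametrizing $E_s$}

\begin{lem}\label{function}
For each $\tau\in\HH$ there is a unique meromorphic function $\phi_\tau$ on
$\CC/\Lambda_\tau$ with polar divisor $[0]+[\frac12]$ and
$\phi_\tau(\pm\frac14)=\pm1$. The map $(\tau,z)\mapsto\phi_\tau(z)$ from
$\HH\times\CC$ to $\PP^1$ is holomorphic, and
\begin{equation}\label{identity}
\bigl(\phi_\tau(z)^2-1\bigr)\bigl(\phi_\tau(z+\tfrac14)^2-1\bigr)=s(\tau),
\end{equation}
where $s\colon\HH\to\CC\setminus\{0,1\}$ is the holomorphic function
\begin{equation}\label{sformula}
s(\tau)=1-\left(
\frac{\sum_{k\in\ZZ}\sec\bigl((2k+1)\pi\tau\bigr)}
     {\sum_{k\in\ZZ}\sec(2k\pi\tau)}\right)^{2}.
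\end{equation}
\end{lem}

\begin{proof}
The terms of the series
\[
h(z)=\sum_{k\in\ZZ}\frac{1}{\sin 2\pi(z+k\tau)}
\]
decay exponentially, locally uniformly in $(\tau,z)$. Its sum is a function on
$\CC/\Lambda_\tau$ with polar divisor $[0]+[\frac12]$, hence of degree $2$, and
$h(-z)=-h(z)=h(z+\frac12)$. Thus $h(\frac12-z)=h(z)$, so $h-h(\frac14)$ has a
double zero at $\frac14$ and no other zero. In particular $h(\frac14)$ differs
from $h(-\frac14)=-h(\frac14)$, so it is nonzero.

Put $\phi_\tau=h/h(\frac14)$. Every function with the same polar divisor has the
form $a+b\phi_\tau$, which gives uniqueness. Near any point of $\HH\times\CC$ at
most one term of the series has a pole, so $\phi_\tau(z)$ or its reciprocal is
holomorphic there.

Since $\phi_\tau$ is odd and $\phi_\tau-1$ has a double zero at $\frac14$, we
have
\[
\operatorname{div}(\phi_\tau^2-1)=2[\tfrac14]+2[\tfrac34]-2[0]-2[\tfrac12].
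\]
Translation by $\frac14$ negates this divisor. The left side of \eqref{identity}
therefore has no zeros or poles, and is a nonzero constant $s(\tau)$.

Being odd, $\phi_\tau$ vanishes at the half-periods $\frac\tau2$ and
$\frac{\tau+1}2$, and having degree $2$, it vanishes nowhere else. Setting
$z=\frac\tau2$ in \eqref{identity} gives
$s(\tau)=1-\phi_\tau(\frac\tau2+\frac14)^2\ne1$. Substituting the series for
$h(\frac\tau2+\frac14)$ and $h(\frac14)$ gives \eqref{sformula}.
\end{proof}

By \eqref{identity} we have a holomorphic map
\[
\Phi_\tau\colon\CC/\Lambda_\tau\longrightarrow E_{s(\tau)},\qquad
z\longmapsto\bigl(\phi_\tau(z),\,\phi_\tau(z+\tfrac14)\bigr),
\]
which sends $0$ to $(\infty,1)$ and $\frac14$ to $(1,\infty)$. It is an
isomorphism, because $y_1$ and its pullback $\phi_\tau$ both have degree $2$.
For $\gamma\in\Gamma_1(4)$, fact (B) and the uniqueness in Lemma \ref{function}
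give $\phi_{\gamma\tau}\circ\iota_\gamma=\phi_\tau$, and hence
\begin{equation}\label{invariance}
\Phi_{\gamma\tau}\circ\iota_\gamma=\Phi_\tau
\quad\text{and}\quad s(\gamma\tau)=s(\tau).
\end{equation}

\begin{prop}\label{hauptmodul}
The function $s$ induces an isomorphism
$\Gamma_1(4)\backslash\HH\to\CC\setminus\{0,1\}$, under which the cusps
$i\infty$ and $0$ correspond to the punctures $1$ and $0$ respectively.
\end{prop}

\begin{proof}
If $s(\tau)=s(\tau')$, then $\Phi_{\tau'}^{-1}\circ\Phi_\tau$ preserves $0$ and
$\frac14$. By (B), it follows that $s$ is injective on
$\Gamma_1(4)\backslash\HH$. An injective holomorphic function on a punctured
disc has no essential singularity. So $s$ extends to a map of degree $1$, that
is, an isomorphism, from the compactified modular curve to $\PP^1$. The values
$0,1,\infty$ are not attained on $\HH$, so they are the values at the three
cusps.

On the positive imaginary axis, \eqref{sformula} shows that $s$ is real, is less
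than $1$, and tends to $1$ as $\tau\to i\infty$. Since $s$ never vanishes, we
have $0<s<1$ on the whole axis. Hence $s(i\infty)=1$ and $s(0)\ne\infty$, which
leaves $s(0)=0$.
\end{proof}

\section{The Surface $X_c$ is Elliptic Modular}\label{modular}

\subsection{Preliminaries on Shioda's Construction}

We only need the case of a finite index subgroup $\Gamma\subset\Gamma_1(4)$.
Let $C_\Gamma$ be the compactification of $\Gamma\backslash\HH$ by its cusps.
The group $\Gamma$ acts freely on the family of curves $\CC/\Lambda_\tau$ over
$\HH$ through the maps $\iota_\gamma$, and the quotient is a family of elliptic
curves $\mathcal{E}_\Gamma\to\Gamma\backslash\HH$. Its $j$-invariant and its
monodromy are the functional and homological invariants that Shioda assigns to
$\Gamma$. By Kodaira \cite{kodaira}, these two invariants determine a relatively
minimal elliptic surface with a section up to isomorphism. Shioda's definition
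thus reads as follows.

\begin{defn}[{\cite[Section 4]{shioda}}]\label{defshioda}
The \emph{elliptic modular surface} $S_\Gamma\to C_\Gamma$ is the relatively
minimal elliptic surface with a section whose restriction to
$\Gamma\backslash\HH$ is isomorphic to $\mathcal{E}_\Gamma$.
\end{defn}

\subsection{The Group $\Gamma_c$}

By (A) there is a homomorphism
\[
\varepsilon\colon\Gamma_1(4)\longrightarrow\ZZ/n\ZZ,\qquad
\varepsilon(T)=0,\quad\varepsilon(U)=1,
\]
and $\Gamma_c$ is its kernel. The next lemma matches this definition with the
description in \cite[Section 8.2]{flapan}. Put
\[
A_0=U^n,\qquad A_k=U^{k-n}\,T\,U^{n-k}\quad(1\le k\le n),\qquad
A_\infty=(UT)^{-n}.
\]

\begin{lem}\label{group}
The group $\Gamma_c$ is a non-congruence subgroup whose image in $PSL(2,\ZZ)$
has index $6n$, and
\[
\Gamma_c=\langle A_0,A_1,\dots,A_n,A_\infty\mid
A_0A_1\cdots A_nA_\infty=\Id\rangle.
\]
The matrices $A_0$, $A_k$ $(1\le k\le n)$, and $A_\infty$ are conjugate in
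$SL(2,\ZZ)$ to $\sm{1}{4n}{0}{1}$, $\sm{1}{1}{0}{1}$, and $\sm{-1}{-n}{0}{-1}$
respectively.
\end{lem}

\begin{proof}
The index follows from (A). Schreier's method, applied to the coset
representatives $\Id,U^{-1},\dots,U^{1-n}$, shows that $\Gamma_c$ is free on
$A_0,\dots,A_n$. The product $A_0A_1\cdots A_n$ telescopes to $(UT)^n$, which
gives the presentation. As $n$ is odd, the conjugacy classes follow from
\[
U=RT^4R^{-1},\qquad (UT)^{-1}=-MTM^{-1},\qquad\text{where }
R=\sm{0}{-1}{1}{0},\quad M=\sm{1}{0}{-2}{1}.
\]

For non-congruence we use an argument of the familiar Fricke--Wohlfahrt type.
Suppose that $\Gamma_c$ contains the principal congruence subgroup of level
$2^aN$, with $N$ odd. Choose $\gamma\in SL(2,\ZZ)$ congruent to $\Id$ modulo $4$
and to $R$ modulo $N$. The elements $U^{2^a}$ and
$\gamma T^{4\cdot2^a}\gamma^{-1}$ of $\Gamma_1(4)$ are congruent modulo $N$, and
both are trivial modulo $2^a$. They therefore have the same image under
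$\varepsilon$. This says that $2^a=0$ in $\ZZ/n\ZZ$, which is false.
\end{proof}

\subsection{Uniformization of $X_c$}

\begin{thm}\label{elmod}
Let $c\ge1$. The function $x_1x_2$ defines an elliptic fibration
$X_c\to\PP^1$, and this fibration is isomorphic to the elliptic modular surface
$S_{\Gamma_c}$.
\end{thm}

\begin{proof}
Since $s$ has no zeros on $\HH$, it has a holomorphic $n$-th root $t(\tau)$. By
\eqref{invariance} we have $t(\gamma\tau)=\chi(\gamma)t(\tau)$ for a character
$\chi$ of $\Gamma_1(4)$ with values in the $n$-th roots of unity. By (A) and
Proposition \ref{hauptmodul}, the elements $T$ and $U$ correspond to simple
loops around $s=1$ and $s=0$. Hence $\chi(T)=1$ and $\chi(U)=e^{\pm2\pi i/n}$.
So $\chi$ is surjective with kernel $\Gamma_c$.

It follows that on the $n$ points of $\Gamma_c\backslash\HH$ above any given
$s\in\CC\setminus\{0,1\}$, the function $t$ takes each $n$-th root of $s$
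exactly once. Thus $t$ is an isomorphism $\Gamma_c\backslash\HH\to B$, and it
extends to an isomorphism $C_{\Gamma_c}\to\PP^1$.

By \eqref{invariance}, the holomorphic map
\[
\HH\times\CC\longrightarrow W,\qquad
(\tau,z)\longmapsto
\bigl(t(\tau),\,\phi_\tau(z),\,\phi_\tau(z+\tfrac14)\bigr)
\]
descends to a map $\mathcal{E}_{\Gamma_c}\to W$. This map is the isomorphism $t$
on the base and the isomorphism $\Phi_\tau$ on each fiber, so it is an
isomorphism of families of elliptic curves. By Definition \ref{defshioda}, the
relatively minimal compactification of $W\to B$ over $\PP^1$ is $S_{\Gamma_c}$.

Lemma \ref{birational} now gives a birational map
$X_c\dashrightarrow S_{\Gamma_c}$ under which $t$ pulls back to $x_1x_2$. By
Corollary \ref{iso}, it is an isomorphism.
\end{proof}

We close by comparing this statement with Flapan's. In \cite{flapan} the
generators of the group are specified through their conjugacy classes, and the
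proof there takes them to be the local monodromies of the fibration $x_1x_2$.
Theorem \ref{elmod} concerns the same fibration, so her group and ours agree up
to conjugation. The index $6\cdot3^c$ stated there is the degree of the
$j$-invariant, that is, the index in $PSL(2,\ZZ)$. The singular fibers, which
were an input to the earlier proofs, can now be read off from the cusp
stabilizers $\langle A_0\rangle,\dots,\langle A_n\rangle,\langle A_\infty\rangle$
by \cite[Proposition 4.2]{shioda}. They are $I_{4n}$ at $t=0$, one $I_1$ at each
$n$-th root of unity, and $I_n^*$ at $t=\infty$.

\begin{thebibliography}{LLY05}

\bibitem[Bea96]{beauville}
A.~Beauville, \emph{Complex algebraic surfaces}, 2nd ed., London Math. Soc.
Student Texts 34, Cambridge University Press, 1996.

\bibitem[Ber08]{berger}
L.~Berger, \emph{Towers of surfaces dominated by products of curves and elliptic
curves of large rank over function fields}, J. Number Theory \textbf{128}
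(2008), 3013--3030.

\bibitem[BL07]{BL}
D.~J. Bernstein and T.~Lange, \emph{Faster addition and doubling on elliptic
curves}, ASIACRYPT 2007, Lecture Notes in Comput. Sci. 4833, Springer, 2007,
29--50.

\bibitem[DS05]{DS}
F.~Diamond and J.~Shurman, \emph{A first course in modular forms}, Graduate
Texts in Mathematics 228, Springer, 2005.

\bibitem[Edw07]{edwards}
H.~M. Edwards, \emph{A normal form for elliptic curves}, Bull. Amer. Math. Soc.
\textbf{44} (2007), 393--422.

\bibitem[Fla16]{flapan}
L.~Flapan, \emph{Some explicit elliptic modular surfaces}, arXiv:1603.05613.

\bibitem[Fla18]{flapan2}
L.~Flapan, \emph{Geometry of Schreieder's varieties and some elliptic and K3
moduli curves}, arXiv:1806.07859.

\bibitem[Fre71]{freitag}
E.~Freitag, \emph{\"Uber die Struktur der Funktionenk\"orper zu hyperabelschen
Gruppen.~I}, J. Reine Angew. Math. \textbf{247} (1971), 97--117.

\bibitem[Gar20]{garbagnati}
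A.~Garbagnati, \emph{Elliptic fibrations and Kodaira dimensions of Schreieder's
varieties}, arXiv:2001.11452.

\bibitem[Kod63]{kodaira}
K.~Kodaira, \emph{On compact analytic surfaces II}, Ann. of Math. \textbf{77}
(1963), 563--626.

\bibitem[Koh11]{kohel}
D.~Kohel, \emph{A normal form for elliptic curves in characteristic 2}, lecture
slides, Arithmetic, Geometry, Cryptography and Coding Theory, CIRM, Luminy,
2011.

\bibitem[LLY05]{LLY}
W.-C.~W. Li, L.~Long, and Z.~Yang, \emph{On Atkin--Swinnerton-Dyer congruence
relations}, J. Number Theory \textbf{113} (2005), 117--148.

\bibitem[Nor85]{nori}
M.~Nori, \emph{On certain elliptic surfaces with maximal Picard number},
Topology \textbf{24} (1985), 175--186.

\bibitem[Sch15]{schreieder}
S.~Schreieder, \emph{On the construction problem for Hodge numbers}, Geom.
Topol. \textbf{19} (2015), 295--342.

\bibitem[Shi72]{shioda}
T.~Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan \textbf{24}
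(1972), 20--59.

\bibitem[TY07]{TY}
J.~Top and N.~Yui, \emph{Explicit equations of some elliptic modular surfaces},
Rocky Mountain J. Math. \textbf{37} (2007), 663--687.

\end{thebibliography}

\end{document}
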